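\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\CD}{\mathscr D}
\newcommand{\CE}{\mathscr E}
\newcommand{\CL}{\mathscr L}
\newcommand{\CR}{\mathscr R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Pd}{\mathsf P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Ply}{\mathrm{Ply}}
\newcommand{\Spn}{\mathrm{Spn}}
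\newcommand{\LCAT}{{}_{\CL}\CAT\CE}
\newcommand{\LCATR}{{}_{\CL}\CAT_{\CR}\CE}
\newcommand{\LPlyR}{{}_{\CL}\Ply_{\CR}\CE}
\newcommand{\LSpn}{{}_{\CL}\Spn\CE}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}

\begin{document}

\title{Objective Tambara functors via generic objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
\noindent Street showed that parametrized categories in which products distribute over sums are both the algebras for a composite pseudomonad and the pseudofunctors on a bicategory of polynomials. Those preserving finite products are his objective Tambara functors. We give a shorter proof. A single chain of bijections computes products in a sum completion. It follows that polynomials form the free distributive parametrized category on one object. Every law can then be tested at that generic object, and Yoneda's lemma supplies the biequivalence. No coherence axiom for the composition of polynomials has to be checked.
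\end{abstract}

\section*{Introduction}

An integer polynomial is an element of a free commutative ring, and it is also an operation on all commutative rings. One passes between the two views by evaluating at the indeterminates. We shall use the same passage to prove the main theorem of Street's paper \cite{St25}, which lifts Lindner's description of Mackey functors \cite{Lind} and Tambara's description of his functors \cite{Tamb} from sets to categories.

The setting is a category $\CE$ with pullbacks and two compatible classes of morphisms: $\CL$ indexes products and $\CR$ indexes sums. The theorem says that product completion distributes over sum completion, and that the pseudo-algebras $\LCATR$ for the composite satisfy
\[
\Ps(\LPlyR,\Cat)\sim\LCATR\ ,\quad\text{where}\quad(\LPlyR)^{\op}=\Spn_{\CR_*}(\LSpn)
\]
(Section~4, Theorem~5.1 and Corollary~5.2 of \cite{St25}). When $\CE$ is suitably extensive, all of this restricts to objective Tambara functors (Theorem~6.10 and Proposition~10.6 there). These statements are our Theorem~\ref{law}, Corollary~\ref{main}, Theorem~\ref{spnspn} and Theorem~\ref{tambara}.

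Street's proof develops cocompleteness and spans over a base which is itself a bicategory, extends pseudofunctors to those spans by explicit formulas, and applies the result twice. Elmanto and Haugseng \cite{EH} also reduce to the universal property of spans, for $\infty$-categories and cartesian 2-cells. Walker \cite{Walk} treats locally cartesian closed $\CE$ and arbitrary target bicategories, controlling the coherence by his theory of generic bicategories.

Our argument uses no universal property of spans. Sum completion is a strict 2-monad, and one calculation shows that it restricts to the parametrized categories with products. Its free algebra on one generator consists of the polynomials. The key step is Lemma~\ref{generic}: if each object of a parametrized category is the image of such a generator, then both Chevalley--Beck conditions and distributivity hold there, because they hold at the generator. Given this, restriction from polynomials has an inverse which is a hom 2-functor, and so is coherent from the outset. The bicategory of polynomials is constructed along the way. Spans of spans enter only at the end, for comparison.

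Most of the ingredients have a history. The comma description of the sum completion is classical \cite{Ben75,St74}. The distributive law for fibrations, and the view of polynomials as built from free sums and products, are in von Glehn \cite{vG}. Our calculation of products is that of \cite[Section~4]{St25}, arranged to include base change. Using the adjoint string of a cocompletion to see that its multiplication preserves limits is a familiar device (compare \cite{DL}). Gambino and Kock \cite{GK} obtain composition of polynomials by transport from polynomial functors, and we imitate them; for another construction see \cite{BG}. Recognizing a universal bicategory from the freeness of its representables is in the spirit of Lawvere's theories. It appears in \cite{Mac,EH}, and Cnossen, Lenz and Linskens \cite{CLL} state it as a principle for biadjointable functors. What we add is the short route through Lemma~\ref{generic}.

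\section{Sums and products in parametrized categories}\label{sums}

Fix a category $\CE$ with pullbacks, and take $\Cat$ large enough to contain it. The pullback of $u:S\to U$ and $f:V\to U$ has projections $u_f$ to $V$ and $f_u$ to $S$. A {\em protocalibration} of $\CE$ is a class of morphisms which contains the isomorphisms and is closed under composition and pullback. Fix two of them, $\CL$ and $\CR$.

For a bicategory $\CB$, put $\CAT\CB=\Ps(\CB^{\op},\Cat)$. We identify $\X\in\CAT\CE$ with its Grothendieck fibration $p:\X\to\CE$, so that morphisms become cartesian functors over $\CE$. We write $f^*$ for $\X f$, and $\X_f(x,y)$ for the set of arrows $x\to y$ over $f$.

Call $\X$ {\em cocomplete} when $u^*$ has a left adjoint $\Sigma_u$ for each $u\in\CR$, and all the Chevalley--Beck mates $\Sigma_{u_f}f_u^*\Rightarrow f^*\Sigma_u$ are invertible. A morphism $\theta$ is {\em cocontinuous} when it commutes with the $\Sigma_u$. Here and below, ``commutes with'' an adjoint means that the canonical mate is invertible. {\em Complete} and {\em continuous} are defined dually, using right adjoints $\Pi_n$ for $n\in\CL$. The complete objects and continuous morphisms form a locally full sub-2-category $\LCAT$ of $\CAT\CE$.

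Besides the bicategorical Yoneda lemma, we use three pieces of general theory.

\begin{itemize}
\item[M.] {\em Mates} \cite{KS}. Taking mates respects pasting. This has three standard consequences.
\begin{itemize}
\item[1.] A morphism between complete objects which has a left adjoint in $\CAT\CE$ is continuous.
\item[2.] A pseudonatural transformation has a left (or right) adjoint if and only if its components do and the resulting mates of its naturality isomorphisms are invertible.
\item[3.] Pseudofunctors preserve adjunctions, and pseudonatural transformations commute with the adjoints so obtained.
\end{itemize}
\item[K.] {\em Kock--Z\"oberlein monads} \cite{Kock,KL,Mar97}. Let $(T,\eta,\mu)$ be a 2-monad with $T\eta\dashv\mu$, the unit being the identity. An object admits a pseudo-algebra structure if and only if $\eta$ there has a left adjoint $s$ with invertible counit, and then $s$ is the action. A morphism $\theta$ underlies a pseudomorphism, necessarily unique, if and only if the mate $s\circ T\theta\Rightarrow\theta\circ s$ is invertible. Every 2-cell between such morphisms is an algebra 2-cell.
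\item[B.] {\em Beck's correspondence} \cite{Beck,Mar99,CHP}. A lifting of a pseudomonad $T$ to the pseudo-algebras for a pseudomonad $T'$ gives a pseudodistributive law $T'T\to TT'$. Its component at $X$ is the $T'$-pseudomorphism extending $T\eta'_X$. The pseudo-algebras for the composite $TT'$ are, up to biequivalence, those for the lifted $T$.
\end{itemize}

For $U\in\CE$, let $\X/U$ be the comma category. Its objects are pairs $(x,u)$ with $x\in\X$ and $u:px\to U$, and its arrows $(x,u)\to(x',u')$ are the $\xi:x\to x'$ with $u'\circ p\xi=u$. By the universal properties of pullbacks and cartesian arrows, composition with $f:V\to U$ has a right adjoint
\[
\Delta_f:\X/U\to\X/V\ ,\qquad\Delta_f(x,u)=(f_u^*x,\,u_f)\ .
\]
Define a category $\Sm\X$ over $\CE$ whose objects over $U$ are the $(x,u)\in\X/U$ with $u\in\CR$, and whose arrows are given by
\begin{equation}\label{homs}
(\Sm\X)_f\big((z,v),(x,u)\big)=(\X/U)\big((z,fv),(x,u)\big)\ .
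\end{equation}
It is a fibration with reindexing $\Delta_f$. Put
\[
\Sm\theta(x,u)=(\theta x,u)\ ,\qquad\eta x=(x,1)\ ,\qquad\mu((x,u),v)=(x,vu)\ .
\]
These functors are cartesian, the last because pullbacks paste. They make $\Sm$ a strict 2-monad on $\CAT\CE$.

\begin{proposition}\label{KZ}
There is an adjunction $\Sm\eta\dashv\mu$ with identity unit. The pseudo-algebras for $\Sm$ are the cocomplete objects, with action $s(x,u)=\Sigma_ux$, and the pseudomorphisms are the cocontinuous morphisms.
\end{proposition}
\begin{proof}
An arrow $((z,1),w)\to((x,u),v)$ over $f$ amounts to an arrow $\xi:z\to x$ with $vu\circ p\xi=fw$. So does an arrow $(z,w)\to(x,vu)$ over $f$. This gives the adjunction, naturally in $\X$, and (K) applies.

The functor $\eta$ is fully faithful, and vertical arrows $(x,u)\to\eta y$ correspond to vertical arrows $x\to u^*y$. So the components of $\eta$ have left adjoints exactly when all the $\Sigma_u$ exist. The mates in (M2) are then the Chevalley--Beck mates, and the mate in (K) has components $\Sigma_u\theta x\to\theta\Sigma_ux$.
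\end{proof}

Replace $\CR$ by $\CL$ and conjugate by the fibrewise opposite. This gives a 2-monad $\Pd$, with unit $\rho$, whose pseudo-algebras and pseudomorphisms form $\LCAT$. An object of $(\Pd\X)U$ is a pair $(x,n)$ with $n:A\to U$ in $\CL$ and $x\in\X A$; it is isomorphic to $\Pi_n\rho x$. An arrow $(x,n)\to(x',n')$ in that fibre consists of $\ell:A'\to A$ over $U$ and an arrow $\ell^*x\to x'$ in $\X A'$.

\section{The distributive law}\label{distr}

From now on $(\CL,\CR)$ is {\em compatible}. That is, for each $n:A\to B$ in $\CL$, the pullback functor $\Delta_n:\CE/B\to\CE/A$ has a right adjoint $\Pi_n$, and $\Pi_na\in\CR$ whenever $a\in\CR$. The further requirement $\CL\subseteq\CR$ of \cite{St25} is not needed until Section~\ref{tamb}. For $a:T\to A$, the counit $e$ gives a diagram
\begin{equation}\label{exp}
\vcenter{\xymatrix{
T\ar[drr]_-{a} && P\ar[ll]_-{e}\ar[d]^-{b_n}\ar[rr]^-{\bar n} && Q\ar[d]^-{b=\Pi_na}\\
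&& A\ar[rr]_-{n} && B}}
\end{equation}
whose square is a pullback. In particular $\bar n\in\CL$.

It is convenient to build base change into the notion of product. For $x\in\X A$ and $y\in\X B$, call a vertical arrow $n^*y\to x$ a {\em product along $n$} when it induces a bijection
\begin{equation}\label{prod}
\X_g(z,y)\cong\X_{g_n}(n_g^*z,x)\qquad\text{for all }g:C\to B\text{ and }z\in\X C\ .
\end{equation}
This says that, for each $g$, the reindexed arrow exhibits $g^*y$ as the value at $g_n^*x$ of a right adjoint to $n_g^*$. Hence $\X$ is complete exactly when all products along members of $\CL$ exist, and a morphism is continuous exactly when it preserves them.

\begin{proposition}\label{restrict}
The 2-monad $\Sm$ restricts to $\LCAT$. For complete $\X$, products in $\Sm\X$ are given, in the notation of \eqref{exp}, by
\begin{equation}\label{formula}
\Pi_n(x,a)=(\Pi_{\bar n}e^*x,\ b)\ .
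\end{equation}
\end{proposition}
\begin{proof}
Put $y=\Pi_{\bar n}e^*x$. The composite $\bar n^*y\to e^*x\to x$ is an arrow $\varepsilon:\Delta_n(y,b)\to(x,a)$. Take any $(z,g)\in\X/B$, and let $h$ run over the morphisms $g\to b$ in $\CE/B$. Then $\varepsilon$ induces
\begin{align*}
(\X/B)\big((z,g),(y,b)\big)&=\textstyle\coprod_h\X_h(z,y)\\
&\cong\textstyle\coprod_h\X_{\Delta_nh}(n_g^*z,\,e^*x)\\
&\cong\textstyle\coprod_h\X_{e\circ\Delta_nh}(n_g^*z,\,x)\\
&\cong(\X/A)\big(\Delta_n(z,g),(x,a)\big)\ .
\end{align*}
The first bijection is \eqref{prod} for $y$, since $\Delta_nh$ is a pullback of $h$ along $\bar n$. The second holds because $e^*x\to x$ is cartesian. The third holds because $h\mapsto e\circ\Delta_nh$ is the adjunction bijection for $b=\Pi_na$.

Now take $g:C\to B$ and $(z,w)\in(\Sm\X)C$, and apply this to $(z,gw)$. By \eqref{homs} and the pasting of pullbacks, the result is condition \eqref{prod} for $\varepsilon$ in $\Sm\X$. Since $b\in\CR$, we conclude that $\Sm\X$ is complete.

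The construction of $\varepsilon$ used only a cartesian arrow and a product in $\X$, so $\Sm\theta$ is continuous when $\theta$ is. The case $a=1$ shows that $\eta$ is continuous. Finally, $\mu$ has the left adjoint $\Sm\eta$, so it is continuous by (M1).
\end{proof}

\begin{definition}
An object $\X$ of $\CAT\CE$ is {\em distributive} when it is complete and cocomplete and $s:\Sm\X\to\X$ is continuous. The distributive objects, with the morphisms that are both continuous and cocontinuous, form a locally full sub-2-category $\CD=\LCATR$ of $\CAT\CE$.
\end{definition}

By \eqref{formula}, continuity of $s$ is the invertibility of the comparisons
\[
\Sigma_b\Pi_{\bar n}e^*x\longrightarrow\Pi_n\Sigma_ax\ .
\]

\begin{theorem}\label{law}
There is a pseudodistributive law $\lambda:\Pd\Sm\to\Sm\Pd$ with
\[
\lambda((x,a),n)\cong((e^*x,\bar n),b)\ ,
\]
and $\CD$ is the 2-category of pseudo-algebras for the composite $\Sm\Pd$. For $\Y\in\CD$, composition with $\eta\rho$ is an equivalence
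\[
\CD(\Sm\Pd\X,\Y)\simeq\CAT\CE(\X,\Y)\ .
\]
\end{theorem}
\begin{proof}
By Propositions~\ref{KZ} and~\ref{restrict}, the pseudo-algebras for $\Sm$ on $\LCAT$ are the cocomplete objects there whose action is continuous. They form $\CD$. Freeness of $\Sm\Pd\X$ for $\Sm$, followed by freeness of $\Pd\X$ for $\Pd$, gives the equivalence. The restriction of $\Sm$ to $\LCAT$ is a lifting to the pseudo-algebras for $\Pd$, so (B) applies. Since $\lambda$ is the continuous extension of $\Sm\rho$, it takes $((x,a),n)$ to $\Pi_n(\rho x,a)$, which is computed by \eqref{formula}.
\end{proof}

\section{Polynomials and generic objects}\label{poly}

For $X\in\CE$, put
\[
\F_X=\Sm\Pd\,\CE(-,X)\in\CD\ ,\qquad\iota_X=\eta\rho1_X\in\F_XX\ .
\]
We call $\iota_X$ the {\em generic object}. By Theorem~\ref{law} and Yoneda's lemma, evaluation at $\iota_X$ is an equivalence
\begin{equation}\label{free}
\CD(\F_X,\Y)\simeq\Y X\ ,
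\end{equation}
pseudonatural in $X\in\CE$ and $\Y\in\CD$.

An object of $\F_XY$ is a {\em polynomial}
\[
X\xla{\ r\ }A\xra{\ n\ }B\xra{\ t\ }Y\qquad(n\in\CL,\ t\in\CR)\ ,
\]
and it is isomorphic to $\Sigma_t\Pi_nr^*\iota_X$. An arrow $(r,n,t)\to(r',n',t')$ consists of $g:B\to B'$ over $Y$, together with $\ell:B\times_{B'}A'\to A$ over $B$ and over $X$. These are the usual morphisms of polynomials \cite{GK,St25}.

Let $\Ply=\LPlyR$ have the objects of $\CE$ and the hom categories $\Ply(X,Y)=\F_XY$. We make it a bicategory by transporting the composition of $\CD$ across the equivalences $\CD(\F_Y,\F_X)\simeq\F_XY$. Thus $\Ply^{\op}$ is biequivalent to the full sub-2-category of $\CD$ on the objects $\F_X$.

The composite of $q:X\to Y$ with $(r,n,t):Y\to Z$ is therefore $\Sigma_t\Pi_nr^*q$, calculated in $\F_X$. By \eqref{formula}, this is the familiar composite built from pullbacks and one diagram \eqref{exp}. Theorem~\ref{spnspn} will show that the whole bicategory agrees with Street's.

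\begin{lemma}\label{generic}
Suppose that in $\Y\in\CAT\CE$ the adjoints $\Sigma_u$ $(u\in\CR)$ and $\Pi_n$ $(n\in\CL)$ exist; no Chevalley--Beck condition is assumed. Suppose that for each $X$ and each $x\in\Y X$ there is a morphism $\theta:\F_X\to\Y$ which commutes with these adjoints and has $\theta\iota_X\cong x$. Then $\Y$ is distributive.
\end{lemma}
\begin{proof}
Mates respect pasting. So the component at $x$ of a Chevalley--Beck mate for $\Y$ is isomorphic to the image under $\theta$ of the component at $\iota_X$ of the same mate for $\F_X$. The latter is invertible. Hence $\Y$ is complete and cocomplete, and each $\theta$ is continuous and cocontinuous.

Each object $(x,a)$ of $\Sm\Y$ is isomorphic to $\Sm\theta(\iota_X,a)$ for one of these $\theta$. By Proposition~\ref{restrict}, its product along $n$ is the image under $\Sm\theta$ of a product in $\Sm\F_X$. Now $s\circ\Sm\theta\cong\theta\circ s$, and the right side is continuous because $\F_X$ is distributive. So $s:\Sm\Y\to\Y$ preserves that product.
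\end{proof}

\begin{theorem}\label{recog}
Let $\CB$ be a bicategory and $j:\CE\to\CB$ a pseudofunctor which is the identity on objects. Suppose:
\begin{itemize}
\item[A.] $jt$ has a right adjoint for $t\in\CR$, and $jn$ has a left adjoint for $n\in\CL$;
\item[H.] for each $X$ there is an equivalence $\F_X\simeq\CB(j-,X)$ in $\CAT\CE$ taking $\iota_X$ to an isomorph of $1_X$.
\end{itemize}
Then restriction along $j$ is a biequivalence $j^*:\CAT\CB\to\CD$.
\end{theorem}
\begin{proof}
Put $\HH_X=j^*\CB(-,X)$. By (H) and \eqref{free}, $\HH_X$ is distributive and evaluation at $1_X$ is an equivalence $\CD(\HH_X,\Y)\simeq\Y X$.

Let $\Phi\in\CAT\CB$. By (A) and (M3), $j^*\Phi$ has the adjoints $\Sigma_t$ and $\Pi_n$, and the restriction of any morphism of $\CAT\CB$ commutes with them. By Yoneda's lemma, each $x\in\Phi X$ is isomorphic to the image of $1_X$ under a morphism $\CB(-,X)\to\Phi$. Restricting this morphism and using (H), we obtain the $\theta$ required in Lemma~\ref{generic}. So $j^*$ lands in $\CD$.

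In particular, $X\mapsto\HH_X$ is a pseudofunctor $\CB\to\CD$. We can therefore define $N:\CD\to\CAT\CB$ by $N\Y=\CD(\HH_{-},\Y)$. Consider
\begin{gather*}
\Phi X\simeq\CAT\CB(\CB(-,X),\Phi)\xra{\ j^*\ }\CD(\HH_X,j^*\Phi)=(Nj^*\Phi)X\ ,\\
(j^*N\Y)X=\CD(\HH_X,\Y)\longrightarrow\CAT\CE(\CE(-,X),\Y)\simeq\Y X\ ,
\end{gather*}
where the unnamed arrow is composition with $j:\CE(-,X)\to\HH_X$. The first line is pseudonatural in $\Phi$ and $X\in\CB$, and the second in $\Y$ and $X\in\CE$.

The second line is isomorphic to evaluation at $1_X$, so it is an equivalence. The first line followed by evaluation at $1_X$ is isomorphic to the identity of $\Phi X$, so it too is an equivalence. Equivalences in $\CAT\CE$ are continuous and cocontinuous. Hence $1\simeq Nj^*$ and $j^*N\simeq1$.
\end{proof}

\begin{corollary}\label{main}
Restriction to $\CE$ is a biequivalence
\[
\Ps(\LPlyR,\Cat)\sim\LCATR\ .
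\]
\end{corollary}
\begin{proof}
In place of $\Ply^{\op}$, take for $\CB$ the 2-category with the objects of $\CE$ and with $\CB(Y,X)=\CD(\F_Y,\F_X)$. Put $jf=\Sm\Pd\,\CE(-,f)$; this is the polynomial $(f,1,1)$. Condition (H) is \eqref{free} with $\Y=\F_X$.

For $t\in\CR$, the equivalence \eqref{free} identifies the transformation $\CD(jt,-)$ with the one whose component at $\Y$ is $t^*$. These components have left adjoints, and all morphisms of $\CD$ commute with them. By (M2), $\CD(jt,-)$ has a left adjoint. By Yoneda's lemma, $jt$ has a right adjoint. The argument for $n\in\CL$ is the same with left and right exchanged. This is (A).
\end{proof}

The pseudofunctor $N\Y$ takes the polynomial $(r,n,t)$ to $\Sigma_t\Pi_nr^*$, as one expects. When $\CL$ consists of the isomorphisms, polynomials are spans and $\CD$ consists of all the cocomplete objects. This is the objective form of Lindner's theorem over $\CE$.

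\section{Comparison with spans of spans}\label{spans}

Let $\CC=\LSpn$ be B\'enabou's bicategory \cite{Ben67} of spans $U\xla{n}A\xra{r}V$, restricted to $n\in\CL$ and with its 2-cells reversed. Write $f_*$ for the span $(1,f)$, and $\CR_*$ for the class of spans isomorphic to some $t_*$ with $t\in\CR$. From the description of $\Pd$ we have
\begin{equation}\label{Chom}
\CC((-)_*,X)=\Pd\,\CE(-,X)\ .
\end{equation}

We recall the definition of $\Spn_{\CR_*}\CC$ from \cite[Section~3]{St25}; see also \cite{St20}. A morphism $Y\to X$ is a span $Y\xla{\tau}B\xra{q}X$ in $\CC$ with $\tau\in\CR_*$. A 2-cell $(\tau,q)\Rightarrow(\tau',q')$ is an isomorphism class of triples
\[
\gamma:B\to B'\ ,\qquad\tau'\gamma\cong\tau\ ,\qquad\sigma:q\Rightarrow q'\gamma\ .
\]
Composition is by bicategorical pullback. The definition requires $\CR_*$ to contain the equivalences and to be closed under isomorphism and composition, which is clear. It also requires its members to be groupoid opfibrations and to be stable under bicategorical pullback, which the next lemma provides.

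\begin{lemma}\label{bipb}
For $t:V\to V'$ in $\CR$, each functor $\CC(Z,t_*)$ is a discrete opfibration. A bicategorical pullback of $t_*$ along $U\xla{n}A\xra{r}V'$ is given by $b_*$, where $b=\Pi_n(t_r)\in\CR$.
\end{lemma}
\begin{proof}
A 2-cell out of the span $(m,tc)$ is given by a morphism $\ell$ into its apex, and its unique lift at $(m,c)$ has codomain $(m\ell,c\ell)$. This proves the first sentence.

Form \eqref{exp} with $a=t_r$. The span $(\bar n,r_te):Q\to V$ completes a square in $\CC$ with $b_*$, $(n,r)$ and $t_*$ which commutes up to isomorphism. Both $\CC(Z,b_*)$ and $\CC(Z,t_*)$ are discrete opfibrations, so it suffices to compare their fibres. Take a span $Z\xla{m}W\xra{c}U$. Its lifts through $b_*$ are the lifts of $c$ through $b$. By adjointness these correspond to lifts of $W\times_UA\to A$ through $t_r$, and hence to lifts of $W\times_UA\to V'$ through $t$. These last are the lifts of $(n,r)\circ(m,c)$ through $t_*$.
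\end{proof}

For $n=1$, the lemma says that $(-)_*$ takes pullbacks of members of $\CR$ to bicategorical pullbacks. From now on we take all left legs $\tau$ in the form $t_*$.

\begin{theorem}\label{spnspn}
The hom categories of $\Spn_{\CR_*}(\LSpn)$ are the categories of polynomials, and this identification is an isomorphism of bicategories
\[
\Spn_{\CR_*}(\LSpn)\cong(\LPlyR)^{\op}\ .
\]
\end{theorem}
\begin{proof}
Put $\CB=\Spn_{\CR_*}\CC$ and $jf=(1,f_*)$. By the first sentence of Lemma~\ref{bipb}, a 2-cell $(t_*,q)\Rightarrow(t'_*,q')$ has a unique representative in which $\gamma=g_*$, $t'g=t$, and the isomorphism is the canonical one. So the 2-cell is a pair $(g,\ \sigma:q\to g^*q')$ with $\sigma$ in $(\Pd\,\CE(-,X))B$, by \eqref{Chom}. That is, $\CB(Y,X)=\F_XY$.

By the case $n=1$ of the lemma, precomposition with $jf$ is $\Delta_f$. On both sides, the action on arrows and the pseudofunctor constraints are those induced by the universal property of pullbacks. This gives (H).

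For $t\in\CR$, the span $(t_*,1)$ is right adjoint to $jt$, with unit the diagonal of $t$ and counit $t$. The triangle identities involve only pullbacks in $\CE$ and are those of $\Spn\CE$. For $n\in\CL$, the span $(n,1)$ is left adjoint to $n_*$ in $\CC$, because 2-cells were reversed. The inclusion $q\mapsto(1,q)$ of $\CC$ in $\CB$ preserves this adjunction. This gives (A).

By Theorem~\ref{recog}, $X\mapsto\CB(j-,X)=\F_X$ is a pseudofunctor $\CB\to\CD$. It takes $q:Y\to X$ to a morphism $\F_Y\to\F_X$ whose value at $\iota_Y$ is isomorphic to $q$, naturally in $q$. Since the structure of $\Ply^{\op}$ was transported along evaluation at $\iota_Y$, we obtain a pseudofunctor $\CB\to\Ply^{\op}$ which is the identity on objects and on hom categories.
\end{proof}

\section{Objective Mackey and Tambara functors}\label{tamb}

Write $\CR_U$ for the full subcategory of $\CE/U$ on the members of $\CR$, and define $\CL_U$ likewise. We now make the following assumptions, all of which hold in the setting of \cite[Lemma~6.9]{St25}.
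\begin{itemize}
\item[i.] $\CE$ has finite coproducts, and $\CL\subseteq\CR$.
\item[ii.] Both classes are closed under sums $u+v$, and $\CR$ contains the morphisms $0\to U$ and the codiagonals $U+U\to U$.
\item[iii.] $\CE$ is {\em $\CR$-extensive}: $\CR_0\simeq\mathbf 1$, and the functor $\CR_{U+V}\to\CR_U\times\CR_V$ given by pullback is an equivalence, inverse to its left adjoint $(u,v)\mapsto u+v$.
\end{itemize}
Pullback and sum both preserve membership of $\CL$, so (iii) holds for $\CL$ too.

Let $\mathrm{fpCAT}\CE$ be the full sub-2-category of $\CAT\CE$ on the pseudofunctors which preserve finite bicategorical products. An {\em objective Mackey functor} is a cocomplete object of $\mathrm{fpCAT}\CE$, and an {\em objective Tambara functor} is a distributive one.

\begin{lemma}\label{fp}
Both $\Sm$ and $\Pd$ take $\mathrm{fpCAT}\CE$ into itself.
\end{lemma}
\begin{proof}
The category $(\Sm\X)U$ is fibred over $\CR_U$, with fibre $\X S$ over $u:S\to U$. The comparison $(\Sm\X)(U+V)\to(\Sm\X)U\times(\Sm\X)V$ is a cartesian functor over the equivalence in (iii). On the fibre over $u+v:S+T\to U+V$ it is the equivalence $\X(S+T)\to\X S\times\X T$. So it is an equivalence. Similarly $(\Sm\X)0\simeq\X0\simeq\mathbf 1$. The case of $\Pd$ is dual.
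\end{proof}

\begin{theorem}\label{tambara}
\begin{itemize}
\item[a.] The 2-monads $\Sm$ and $\Pd$ and the law $\lambda$ restrict to $\mathrm{fpCAT}\CE$. There the pseudo-algebras for $\Sm$ are the objective Mackey functors, and those for $\Sm\Pd$ are the objective Tambara functors.
\item[b.] Finite coproducts in $\CE$ give finite bicategorical products in $\LPlyR$. The hom categories of $\LPlyR$ have finite coproducts, preserved by precomposition.
\item[c.] Corollary~\ref{main} restricts to a biequivalence between finite product preserving pseudofunctors $\LPlyR\to\Cat$ and objective Tambara functors.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) follows from Lemma~\ref{fp}, Proposition~\ref{KZ} and Theorem~\ref{law}, because $\mathrm{fpCAT}\CE$ is full.

Representables preserve products, so each $\F_X$ does, by Lemma~\ref{fp}. That is,
\[
\Ply(X,U+V)\simeq\Ply(X,U)\times\Ply(X,V)\quad\text{and}\quad\Ply(X,0)\simeq\mathbf 1\ .
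\]
Thus $j:\CE^{\op}\to\Ply$ preserves finite products. As $j$ is the identity on objects, a pseudofunctor on $\Ply$ preserves them if and only if its restriction does. This proves (c) and the first sentence of (b).

Finally, the diagonal of $\F_XY$ and the functor $\F_XY\to\mathbf 1$ are equivalent to reindexing along $Y+Y\to Y$ and $0\to Y$. These morphisms are in $\CR$, so both functors have left adjoints, and these are the finite coproducts. Precomposition with a polynomial $X'\to X$ is a morphism $\F_X\to\F_{X'}$ of $\CD$, so it commutes with those adjoints.
\end{proof}

\end{document}
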